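# A short proof of boundedness for the three-dimensional Keller–Segel–Stokes system with saturated sensitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winkler proved that the three-dimensional Keller–Segel–Stokes system has global bounded classical solutions if the sensitivity decays like $n^{-\alpha}$ with $\alpha>1/3$. We give a short proof. One explicit function of the cell density and the signal yields a uniform $L^2$ bound for the density, using only the inequalities of Young, Hölder and Sobolev. The fluid velocity cancels from this estimate, and the remaining steps are linear. The same proof covers sensitivities that are merely $o(n^{-1/3})$, and the critical exponent $\alpha=1/3$ for small mass.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary. We consider

$$
\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(nS(n)\nabla c),\\
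c_t+u\cdot\nabla c=\Delta c-c+n,\\
u_t+\nabla P=\Delta u+n\nabla\phi+f,\qquad \nabla\cdot u=0,\\
\partial_\nu n=\partial_\nu c=0,\quad u=0\quad\text{on }\partial\Omega,\\
(n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{cases}\tag{1}
$$

Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\mathcal P$ for the Helmholtz projection, and $A=-\mathcal P\Delta$ for the Stokes operator in $L^2_\sigma(\Omega)$. Throughout, we assume

$$
\begin{gathered}
S\in C^2([0,\infty)),\qquad \phi\in C^2(\overline\Omega),\qquad f\in C^1(\overline\Omega\times[0,\infty);\mathbb R^3)\ \text{ is bounded},\\
0\le n_0\in C(\overline\Omega),\qquad 0\le c_0\in W^{1,\infty}(\Omega),\qquad u_0\in D(A^\beta)\ \text{ for some }\beta\in(\tfrac34,1).
\end{gathered}\tag{2}
$$

We put $m=\int_\Omega n_0$.

**Theorem 1** (Winkler [15, Theorem 1.1]). *Assume (2), and let $|S(s)|\le K_S(1+s)^{-\alpha}$ for all $s\ge0$, with some $K_S>0$ and $\alpha>\frac13$. Then (1) has a unique global classical solution such that, with $T=\infty$,*

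$$
\begin{aligned}
n&\in C(\overline\Omega\times[0,T))\cap C^{2,1}(\overline\Omega\times(0,T)),\\
c&\in \textstyle\bigcap_{3<p<\infty}C([0,T);W^{1,p}(\Omega))\cap C^{2,1}(\overline\Omega\times(0,T)),\\
u&\in C([0,T);D(A^\beta))\cap C^{2,1}(\overline\Omega\times(0,T);\mathbb R^3),\\
P&\in C^{1,0}(\overline\Omega\times(0,T)).
\end{aligned}\tag{3}
$$

*It satisfies $n,c\ge0$ and, for every $p\in(1,\infty)$,*

$$
\sup_{t\ge0}\big(\|n(t)\|_\infty+\|c(t)\|_{W^{1,p}}+\|u(t)\|_\infty\big)<\infty.\tag{4}
$$

As usual, $P$ is unique up to a function of time. In [15] the $C^{2,1}$ regularity of $u$ is printed with $t=0$ included. This is a misprint, since $u_0$ need not be $C^2$.

### Previous results

Without fluid, solutions are bounded for $\alpha>1/3$, and unbounded solutions exist for $S(s)=(1+s)^{-\alpha}$ with $\alpha<1/3$ (Horstmann and Winkler [3]; see also [12]). For the Stokes coupling, Wang and Xiang [10] proved boundedness when $\alpha>1/2$.

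Winkler [15] reached $\alpha>1/3$. He estimates $n$, $c$, $u$ and $\Delta c$ by powers of $\sup_t\int_t^{t+\tau}\int_\Omega|\nabla n^{p/2}|^2$, using maximal Sobolev regularity for both the heat and the Stokes equations. He then chooses three exponents so that the resulting inequality is sublinear, and finishes with a Moser iteration. Zheng [17] gave another proof for the prototype sensitivity and $f=0$, also by maximal regularity and Moser iteration. These are the proofs known to me.

Recently Le [5] treated $\alpha>1/3$ for the variant of (1) without $c_t$, using elliptic regularity and a priori bounds for $u$. For that variant he leaves open whether $S(s)=o(s^{-1/3})$ suffices.

### What is new

The difficulty in Theorem 1 is to pass from conservation of mass to a bound for $n$ in some $L^p$ with $p>3/2$. We do this for $p=2$ by one elementary computation, Proposition 3, which replaces the ten Lemmas 2.3–6.3 of [15]. It needs no maximal regularity, no semigroup estimate and no choice of exponents. It also needs no bound on $u$, so the fluid equation is not used until $n$ is already under control. Duhamel's formula then finishes the proof, without Moser iteration.

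At no extra cost, the argument gives a stronger theorem, which to my knowledge is new.

**Theorem 2.** *There is $\delta=\delta(\Omega)>0$ such that all conclusions of Theorem 1 hold whenever (2) is satisfied and*

$$
\ell:=\limsup_{s\to\infty}s^{1/3}|S(s)|<\infty,\qquad \ell\,m^{2/3}<\delta.\tag{5}
$$

Under the hypothesis of Theorem 1 we have $\ell=0$, so (5) holds for every mass. Thus **Theorem 2 contains Theorem 1**. It also covers every $S(s)=o(s^{-1/3})$ with arbitrary data. For $\alpha=1/3$ it requires only that the mass be small, with no restriction on the size of $c_0$, $u_0$, $\phi$ or $f$.

Several ingredients have precedents. Weighted integrals $\int n^p\varphi(c)$ were used for other chemotaxis models by Winkler [14] and Tao [8], and with a fluid by Black, Lankeit and Mizukami [1]. The scaling $c\sim n^\alpha$ appears in the lower-order functional $\pm\int n^{2\alpha}+C\int c^2$ used to construct weak solutions [9, 17]. Shifting $n$ by a large constant, to turn decay of $S$ into smallness, is used in two dimensions in [16, 5]. The new ingredient is the function (7) below.

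## 2. The energy estimate

In this section $u$ is any incompressible flow tangent to the boundary. All integrals are over $\Omega$.

**Proposition 3.** *There is $\delta=\delta(\Omega)>0$ with the following property. Let $T\in(0,\infty]$, and let $u\in C^{1,0}(\overline\Omega\times(0,T);\mathbb R^3)$ satisfy $\nabla\cdot u=0$ in $\Omega$ and $u\cdot\nu=0$ on $\partial\Omega$. Let $n,c\in C(\overline\Omega\times[0,T))\cap C^{2,1}(\overline\Omega\times(0,T))$ be nonnegative solutions of the first two equations of (1), with their initial and boundary conditions. If (5) holds, then*

$$
\|n(t)\|_2+\|c(t)\|_6\le C\qquad(0\le t<T),
$$

*where $C$ depends only on $\Omega$, $S$, $n_0$ and $c_0$.*

**Proof.** The constant $\delta$ is specified in Step 4. Integrating the first equation gives $\int n(t)=m$.

*Step 1: the functional.* By (5), we can choose $\varepsilon>\ell$ with $\varepsilon m^{2/3}\le\delta$. Then $s|S(s)|\le\varepsilon s^{2/3}$ for all large $s$. Since $S$ is continuous, there is $k\ge1$ such that

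$$
s|S(s)|\le\varepsilon(s+k)^{2/3}\qquad\text{for all }s\ge0.
$$

Set $\rho=n+k$, $z=\varepsilon c$ and $\chi=nS(n)/\varepsilon$. Then

$$
\rho_t+u\cdot\nabla\rho=\nabla\cdot(\nabla\rho-\chi\nabla z),\qquad
z_t+u\cdot\nabla z=\Delta z-z+\varepsilon n,\qquad |\chi|\le\rho^{2/3}.\tag{6}
$$

Define

$$
\boxed{F(\rho,z)=\rho^2+\rho^{4/3}z^2+6z^6.}\tag{7}
$$

The reason for this choice is that differentiating $\int\rho^2$ leaves the error $\int\rho^{4/3}|\nabla z|^2$. The middle term of $F$ dissipates exactly this quantity, and the last term absorbs the errors that the middle term creates.

With $v=\rho^{1/3}$ we have $F=v^6+v^4z^2+6z^6$, $|\chi|\le v^2$, and

$$
F_z=2v^4z+36z^5,\qquad F_{\rho\rho}=2+\frac{4z^2}{9v^2},\qquad F_{\rho z}=\frac83vz,\qquad F_{zz}=2v^4+180z^4 .
$$

Multiply the two equations in (6) by $F_\rho$ and $F_z$ respectively, add them, and integrate by parts. The transport terms combine to $\int u\cdot\nabla[F(\rho,z)]=0$, and all boundary terms vanish. Hence

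$$
\frac d{dt}\int F+\int Q+\int zF_z=\varepsilon\int nF_z,\tag{8}
$$

where

$$
Q=F_{\rho\rho}\,\nabla\rho\cdot(\nabla\rho-\chi\nabla z)+F_{\rho z}\,\nabla z\cdot(2\nabla\rho-\chi\nabla z)+F_{zz}|\nabla z|^2 .
$$

*Step 2: the dissipation.* Put $X=|\nabla\rho|$ and $Y=|\nabla z|$. We use only $ab\le\frac12a^2+\frac12b^2$. The first term of $Q$ is at least

$$
\tfrac12F_{\rho\rho}\,(X^2-v^4Y^2)\ \ge\ X^2-\big(v^4+\tfrac29v^2z^2\big)Y^2 .
$$

The second term is at least

$$
-\tfrac{16}3vzXY-\tfrac83v^3zY^2\ \ge\ -\tfrac12X^2-\tfrac{128}9v^2z^2Y^2-\big(\tfrac12v^4+\tfrac{32}9v^2z^2\big)Y^2 .
$$

The third term equals $(2v^4+180z^4)Y^2$. Adding the three gives

$$
\begin{aligned}
Q&\ge\tfrac12X^2+\big(\tfrac12v^4-18v^2z^2+180z^4\big)Y^2\\
&=\tfrac12X^2+\big(\tfrac12(v^2-18z^2)^2+18z^4\big)Y^2\\
&\ge\tfrac12|\nabla\rho|^2+2|\nabla(z^3)|^2 .
\end{aligned}
$$

Since also $zF_z\ge2z^6$, we obtain

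$$
\int Q+\int zF_z\ \ge\ D:=\tfrac12\|\nabla\rho\|_2^2+2\|z^3\|_{H^1}^2 .\tag{9}
$$

*Step 3: the source.* By Young's inequality,

$$
vF_z=2v^5z+36vz^5\le(v^6+v^4z^2)+(6v^6+30z^6)\le7F .
$$

As $n\le n^{2/3}v$, Hölder's inequality and conservation of mass give

$$
\varepsilon\int nF_z\le7\varepsilon\int n^{2/3}F\le7\varepsilon m^{2/3}\|F\|_3\le7\delta\|F\|_3 .\tag{10}
$$

*Step 4: conclusion.* We have $F\le7(\rho^2+z^6)$. The Sobolev inequality $\|w\|_6\le C(\|\nabla w\|_2+\|w\|_1)$, applied to $\rho$ and $z^3$, gives a constant $C_\Omega$ depending only on $\Omega$ such that

$$
\|F\|_3\le7\big(\|\rho\|_6^2+\|z^3\|_6^2\big)\le C_\Omega\big(D+\|\rho\|_1^2\big).\tag{11}
$$

Take $\delta=1/(14C_\Omega)$. Then $D\ge14\delta\|F\|_3-\|\rho\|_1^2$, and $\|\rho\|_1=m+k|\Omega|$. So (8), (9) and (10) yield

$$
\frac d{dt}\int F+7\delta\|F\|_3\le(m+k|\Omega|)^2 .
$$

Since $\int F\le|\Omega|^{2/3}\|F\|_3$, comparison with a linear differential equation gives

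$$
\int F(\rho(t),z(t))\le\max\Big\{\int F(n_0+k,\varepsilon c_0),\ \frac{|\Omega|^{2/3}(m+k|\Omega|)^2}{7\delta}\Big\}.
$$

As $F\ge n^2+6\varepsilon^6c^6$, the proposition follows. $\square$

**Remark.** Proposition 3 applies equally to classical solutions with Navier–Stokes coupling, for as long as they exist. Its proof also works for matrix-valued $\chi$ of operator norm at most $\rho^{2/3}$, under the boundary conditions $(\nabla\rho-\chi\nabla z)\cdot\nu=\partial_\nu z=0$. It does need the same material derivative in both equations, so it does not address the parabolic–elliptic problem of [5].

## 3. Proof of Theorems 1 and 2

### Standard tools

Let $e^{t\Delta}$ be the Neumann heat semigroup. It is bounded and strongly continuous on $C(\overline\Omega)$, and on $W^{1,p}(\Omega)$ for $2\le p<\infty$. Put $\omega(t)=1+t^{-7/8}$. The usual $L^q$–$L^p$ estimates [13, Lemma 1.3] give, for all $t>0$,

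$$
\|e^{t\Delta}w\|_{W^{1,p}}\le C\omega(t)\|w\|_q\qquad\text{if }2\le q\le p<\infty\text{ and }\tfrac1q-\tfrac1p\le\tfrac14,\tag{12}
$$

$$
\|e^{t\Delta}w\|_\infty\le C\omega(t)\|w\|_2,\qquad \|e^{t\Delta}\nabla\cdot g\|_\infty\le C\omega(t)\|g\|_4 .\tag{13}
$$

The exponent is $\frac78=\frac12+\frac32\cdot\frac14$. Here $e^{t\Delta}\nabla\cdot$ denotes the adjoint of $-\nabla e^{t\Delta}:L^1\to L^{4/3}$. It has its literal meaning on $C^1$ fields with $g\cdot\nu=0$ on $\partial\Omega$.

The Stokes operator is self-adjoint and positive definite, and $\beta>3/4$. Hence, for some $\mu>0$ (see [2, §§1.4, 1.6]),

$$
\|A^\beta e^{-tA}\mathcal Pw\|_2\le Ct^{-\beta}e^{-\mu t}\|w\|_2,\qquad \|w\|_\infty\le C\|A^\beta w\|_2,\tag{14}
$$

for $w\in L^2$ and $w\in D(A^\beta)$ respectively.

We also need the usual local theory, which involves no decay assumption on $S$. Its proof is recalled in the appendix.

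**Lemma 4.** *Under (2), problem (1) has a unique maximal classical solution in the class (3), with $T=T_*\in(0,\infty]$. It satisfies $n,c\ge0$. If $T_*<\infty$, then $\|n\|_\infty+\|c\|_{W^{1,4}}+\|A^\beta u\|_2$ is unbounded on $[0,T_*)$.*

### The proof

Assume (2) and (5), with $\delta$ from Proposition 3, and take the solution from Lemma 4. Below, "bounded" means uniformly on $[0,T_*)$. By Proposition 3, $n$ is bounded in $L^2$ and $c$ is bounded in $L^6$.

*The velocity.* Duhamel's formula and (14) give

$$
\|A^\beta u(t)\|_2\le\|A^\beta u_0\|_2+C\sup_{s<T_*}\|n(s)\nabla\phi+f(s)\|_2\int_0^\infty r^{-\beta}e^{-\mu r}\,dr .
$$

So $u$ is bounded in $D(A^\beta)$, and hence in $L^\infty$.

For the next two steps let $\lambda\ge1$ and $0<T<T_*$. The constants $C$ depend on neither. By dominated convergence,

$$
\eta(\lambda):=\int_0^\infty\omega(r)e^{-\lambda r}\,dr\to0\qquad\text{as }\lambda\to\infty .
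$$

*The signal.* Let $q\le6$ and $p$ be as in (12), and suppose that $n$ is bounded in $L^q$. Write

$$
c_t=(\Delta-\lambda)c+\big[(\lambda-1)c+n-u\cdot\nabla c\big].
$$

Let $M=\max_{[0,T]}\|c\|_{W^{1,p}}$, which is finite by (3). On $[0,T]$ the bracket has $L^q$ norm at most $C(\lambda+M)$. Duhamel's formula and (12) give

$$
M\le C\|c_0\|_{W^{1,p}}+C\eta(\lambda)(\lambda+M).
$$

Fixing $\lambda$ with $C\eta(\lambda)\le\frac12$ bounds $M$ independently of $T$. Thus, for such $p$ and $q$,

$$
n\text{ bounded in }L^q\quad\Longrightarrow\quad c\text{ bounded in }W^{1,p}.\tag{15}
$$

Taking $q=2$ and $p=4$ shows that $c$ is bounded in $W^{1,4}$.

*The density.* The function $S$ is bounded by (5), so $b=S(n)\nabla c+u$ is bounded in $L^4$. Moreover $b\cdot\nu=0$ on $\partial\Omega$, and

$$
n_t=(\Delta-\lambda)n+\lambda n-\nabla\cdot(nb).
$$

Let $N=\max_{[0,T]}\|n\|_\infty$. On $[0,T]$ we have $\|\lambda n\|_2\le C\lambda$ and $\|nb\|_4\le CN$. Duhamel's formula and (13) give

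$$
N\le C\|n_0\|_\infty+C\eta(\lambda)(\lambda+N).
$$

Fixing $\lambda$ large again shows that $n$ is bounded in $L^\infty$.

Lemma 4 now gives $T_*=\infty$. Finally, (15) with $q=4$ bounds $c$ in $W^{1,p}$ for every $p\in[4,\infty)$, and therefore for every $p\in(1,\infty)$. This proves (4), and with it Theorems 2 and 1. $\square$

## Appendix: proof of Lemma 4

This is the standard argument; compare [11, Lemma 2.1].

*Existence, uniqueness and continuation.* Extend $S$ to a $C^2$ function on $\mathbb R$. Let $E=C(\overline\Omega)\times W^{1,4}(\Omega)\times D(A^\beta)$ and $b=S(n)\nabla c+u$. Consider

$$
\begin{aligned}
n(t)&=e^{t\Delta}n_0-\int_0^te^{(t-s)\Delta}\nabla\cdot(nb)\,ds,\\
c(t)&=e^{t\Delta}c_0+\int_0^te^{(t-s)\Delta}(n-c-u\cdot\nabla c)\,ds,\\
u(t)&=e^{-tA}u_0+\int_0^te^{-(t-s)A}\mathcal P(n\nabla\phi+f)\,ds.
\end{aligned}\tag{16}
$$

The map $(n,c,u)\mapsto(nb,\ n-c-u\cdot\nabla c,\ n\nabla\phi+f)$ from $E$ to $L^4\times L^4\times L^2$ is bounded and Lipschitz on bounded sets, uniformly in time. The kernels in (12)–(14) are integrable at $0$. So the right side of (16) is a contraction on a ball of $C([0,T];E)$, for a time $T>0$ that depends on the initial data only through a bound for their norm in $E$.

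This gives a unique maximal solution of (16), together with the continuation criterion. Every classical solution in the class (3) satisfies (16), which proves uniqueness. Since $c_0\in W^{1,\infty}$, estimate (12) with $q=4$ also gives $c\in C([0,T_*);W^{1,p})$ for every finite $p$.

*Regularity.* Here "Hölder" means Hölder continuous on compact subsets of $\overline\Omega\times(0,T_*)$. The linear results are applied after a cutoff in time.

Since $4>3$ and $\beta>3/4$, the smoothing of the analytic semigroups in (16) makes $n$, $c$, $\nabla c$ and $u$ Hölder [2]. The sources in the equations for $c$ and $u$ are therefore Hölder. Schauder theory for the heat equation [4, Chapter IV] and the Stokes system [7] gives $c,u\in C^{2+\theta,1+\theta/2}$ on such compact sets for some $\theta>0$, and a pressure $P\in C^{1,0}$.

Next, $n$ is the weak solution of $n_t=\nabla\cdot(\nabla n-nb)$ with zero flux, and $nb$ is Hölder. The gradient estimate for the conormal problem [6] shows that $\nabla n$ is Hölder. Then $\nabla\cdot(nb)$ is Hölder and $b\cdot\nu=0$, so Schauder theory gives $n\in C^{2,1}$ and $\partial_\nu n=0$.

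*Nonnegativity.* Let $w=\max\{-n,0\}$ and $T<T_*$. Test the first equation with $-w$, and use $\|w\|_4\le C\|w\|_{H^1}^{3/4}\|w\|_2^{1/4}$ and Young's inequality. On $(0,T)$ this gives

$$
\tfrac12\tfrac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\le\|b\|_4\|w\|_4\|\nabla w\|_2\le\|\nabla w\|_2^2+C_T\|w\|_2^2 .
$$

Since $w(0)=0$, Gronwall's lemma gives $n\ge0$. The maximum principle then gives $c\ge0$. $\square$
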